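\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}[theorem]{Claim}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newenvironment{claimproof}{\par\noindent\emph{Proof:}\ }{\hfill$\blacksquare_{Claim}$\medskip}

\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\wt}{w}
\DeclareMathOperator{\fw}{fw}
\DeclareMathOperator{\U}{U}
\newcommand{\dom}{\mathrel{\triangleright}}
\newcommand{\deq}{\mathrel{\bowtie}}

\def\Ind#1#2{#1\setbox0=\hbox{$#1x$}\kern\wd0\hbox to 0pt{\hss$#1\mid$\hss}
\lower.9\ht0\hbox to 0pt{\hss$#1\smile$\hss}\kern\wd0}
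\def\ind{\mathop{\mathpalette\Ind{}}}
\def\Notind#1#2{#1\setbox0=\hbox{$#1x$}\kern\wd0\hbox to 0pt{\mathchardef
\nn="3236\hss$#1\nn$\kern1.4\wd0\hss}\hbox to 0pt{\hss$#1\mid$\hss}\lower.9\ht0
\hbox to 0pt{\hss$#1\smile$\hss}\kern\wd0}
\def\nind{\mathop{\mathpalette\Notind{}}}

\title{Strong $\omega$-categorical rosy structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that a strong $\omega$-categorical rosy structure is superrosy, and that a strong $\omega$-categorical simple structure is supersimple. The proof adapts the coordinatization argument of Onshuus and Simon, with domination classes taking the place of rank one coordinates. When the burden is finite, we also obtain an explicit finite bound on the rank.

It follows that Lachlan's conjecture holds for strongly stable theories: an $\omega$-categorical stable theory is either $\omega$-stable or has a type of infinite weight.
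\end{abstract}

\section{Introduction}

Lachlan proved in \cite{La} that an $\omega$-categorical superstable theory is $\omega$-stable, and he conjectured that stability alone is enough. The superstable case was then analyzed by Cherlin, Harrington and Lachlan \cite{CHL}, who showed that the Morley rank is finite and that there are coordinates of rank one. The conjecture itself was refuted by Hrushovski's $\omega$-categorical pseudoplane (see \cite{Wa1}). There, forking can lower a real-valued dimension by arbitrarily small amounts, a feature which Herwig \cite{He} used to produce types of infinite weight. This leaves the question of whether infinite weight is unavoidable, that is, whether Lachlan's conjecture is true for \emph{strongly stable} theories. With the additional assumption of a uniform bound on the weights, the question is raised by Simon in \cite[Section 8]{Si}.

The problem makes equally good sense for simple and rosy theories, where the natural hypothesis is that the theory be \emph{strong} in the sense of Adler \cite{Ad1}. In those settings, ranks have been obtained by restricting the language. Koponen \cite{Ko} treated binary homogeneous simple structures, Onshuus and Simon \cite{OS} proved that finitely homogeneous rosy structures have finite \th-rank, and Baldwin, Freitag and Mutchnik \cite{BFM} proved that finitely homogeneous simple structures have finite SU-rank. For arbitrary $\omega$-categorical theories, Evans and Wagner \cite{EW} deduce finiteness of the rank from supersimplicity and CM-triviality. Palac\'in \cite{Pa} observes that a bound on the weights gives lowness, and Dobrowolski and Wagner \cite{DW} describe the groups and rings of finite burden. Here we make no assumption on the language or the geometry, and the main theorem needs no bound on the weights.

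A theory is strong if it has no inp-pattern of infinite depth. Supersimple theories are strong, and the dependent strong theories are the strongly dependent ones \cite{Ad1}. Our main theorem is proved in Section \ref{sec:existence}, except for the finiteness of Morley rank, which then comes from \cite{CHL}.

\begin{thm*}[Existence of the rank]
Let $M$ be $\omega$-categorical and strong. If $M$ is rosy, then it is superrosy. If $M$ is simple, then it is supersimple. If $M$ is stable, then it is $\omega$-stable of finite Morley rank.
\end{thm*}

In fact we show that, in an $\omega$-categorical rosy or simple theory, infinite weight is the only obstruction to an ordinal-valued rank (Theorem \ref{th:main}). Outside the stable case, this theorem does not assert that the rank is finite. That is the subject of Section \ref{sec:finite}.

\begin{thm*}[Coordinatization]
Let $M$ be $\omega$-categorical and rosy, of finite burden $N$ and with $t$ complete $2$-types. For every $a\in M$ there are $k<t$ and $c_1,\dots,c_k\in\dcl^{eq}(a)$ such that $a\in\acl(c_1\dots c_k)$ and each $\tp(c_i/c_{<i})$ has \th-rank equal to its \th-weight, which is at most $N$. In particular $M$ has \th-rank at most $N(t-1)$.
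\end{thm*}

The method comes from the proof of the coordinatization theorem in \cite{OS}. There, a coordinate of an element is first found over an auxiliary parameter independent from that element. One then takes many independent copies of the parameter, and uses the finiteness of the rank to see that the parameter was not needed. We have no rank to start with, and no rank one sets. Instead we use as a coordinate the class of $a$ under domination equivalence, which is an imaginary by $\omega$-categoricity. (For regular types, this is the classical passage to the associated geometry.) Independent copies of the auxiliary parameter again allow us to remove it, now by an argument about weight. The rank is constructed afterwards from these coordinates.

None of the hypotheses of the first theorem can be dropped. Hrushovski's pseudoplane is not strong. The theory of infinitely many refining equivalence relations with infinite splitting is dp-minimal and stable, but not superstable. The dense meet-tree is $\omega$-categorical and dp-minimal, but not rosy.

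\section{Preliminaries}

Throughout, $M$ is an infinite structure in a countable language and $T$ is its theory. Everything takes place in a monster model of $T^{eq}$. Lower case letters denote finite tuples and capital letters denote small sets. A finite set is identified with a tuple enumerating it. This section does not use $\omega$-categoricity, and its contents are essentially known.

\subsection{Independence and rank}

Following \cite{On}, a formula $\phi(z,d)$ \emph{strongly divides} over $E$ if $d\notin\acl(E)$ and the set $\{\phi(z,d'):d'\equiv_E d\}$ is $k$-inconsistent for some $k$. A formula \emph{\th-forks} over $C$ if it implies a finite disjunction of formulas, each strongly dividing over some superset of $C$.

We treat two situations at once. \emph{Either $T$ is rosy and $\ind$ is \th-independence, or $T$ is simple and $\ind$ is forking independence.} In both cases we say that $a$ \emph{forks} with $b$ over $C$ if $a\nind_C b$.

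\begin{fact}[\cite{On,Ad2,Wa2}]\label{fact:axioms}
The relation $\ind$ is invariant and symmetric, and it has the following properties.
\begin{itemize}
\item \emph{Transitivity:} $A\ind_C BB'$ if and only if $A\ind_C B$ and $A\ind_{CB}B'$.
\item \emph{Extension:} for all $A,B,C$ there is $A'\equiv_C A$ with $A'\ind_C B$.
\item \emph{Finite character:} $A\ind_C B$ if and only if $A\ind_C b$ for all $b$ from $B$.
\item \emph{Local character:} for some cardinal $\kappa$, there is no $a$ and no increasing chain $(B_i)_{i<\kappa}$ with $a\nind_{B_i}B_{i+1}$ for all $i$.
\item \emph{Algebraicity:} $A\ind_C\acl(C)$, and $a\ind_C a$ only if $a\in\acl(C)$.
\item \emph{Continuity:} if $(C_i)$ is an increasing chain and $a\ind_{C_i}b$ for all $i$, then $a\ind_{\bigcup C_i}b$.
\end{itemize}
\end{fact}

Continuity holds because a formula which forks over a set forks over its subsets. We use these rules without comment, as well as the following two consequences, for $C\subseteq C'$. If $C'\ind_C ab$, then $a\ind_C b$ is equivalent to $a\ind_{C'}b$. If $a\ind_C C'$ and $a\nind_C b$, then $a\nind_{C'}b$.

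\begin{definition}
A \emph{forking chain} for $\tp(a/B)$ is a finite or infinite sequence $B=B_0\subseteq B_1\subseteq\cdots$ such that $a\nind_{B_i}B_{i+1}$ at every step. The type is \emph{ranked} if it has no infinite forking chain. We write $\U(a/B)\leq n$ if it has no forking chain with $n+1$ steps.
\end{definition}

Thus the ranked types are those of ordinal $\mathrm U^{\text{\th}}$-rank (respectively SU-rank), and $T$ is \emph{superrosy} (respectively \emph{supersimple}) when all types are ranked. In an $\omega$-categorical theory, $\mathrm U^{\text{\th}}$-rank and \th-rank agree on types over finite sets. If $B$ is finite, then by finite character any forking chain can be shrunk to one consisting of finite sets. We need only the following form of Lascar's inequalities.

\begin{fact}\label{fact:lascar}
Extensions of ranked types are ranked. If $a\ind_B B'$ and $\tp(a/BB')$ is ranked, then so is $\tp(a/B)$. If $\tp(b/B)$ and $\tp(a/Bb)$ are ranked, then so is $\tp(a/B)$, and $\U(a/B)\leq \U(b/B)+\U(a/Bb)$ when the right hand side is finite.
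\end{fact}

\subsection{Domination and weight}

\begin{definition}
We say that $Y$ \emph{dominates} $x$ over $C$, written $Y\dom_C x$, if $e\ind_C Y$ implies $e\ind_C x$ for all $e$. We write $x\deq_C y$ if $x\dom_C y$ and $y\dom_C x$.
\end{definition}

By finite character one may allow $e$ to be infinite. Domination is transitive, and $Y\dom_C x$ whenever $x\in\acl(CY)$.

\begin{lemma}\label{lem:base}
Let $C\subseteq C'$.
\begin{enumerate}
\item If $Y\dom_C x$ and $C'\ind_C Y$, then $Y\dom_{C'}x$.
\item If $Y\dom_{C'}x$ and $C'\ind_C xY$, then $Y\dom_C x$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) If $e\ind_{C'}Y$, then $eC'\ind_C Y$. Hence $eC'\ind_C x$ and $e\ind_{C'}x$.

(2) Let $e\ind_C Y$. Conjugating $e$ over $CxY$, we may assume that $C'\ind_C xYe$. Then $e\ind_{C'}Y$, so $e\ind_{C'}x$, and so $e\ind_C x$.
\end{proof}

\begin{definition}
A \emph{witnessing family} for $x$ over $C$ is a pair $(E,(b_i)_{i<\kappa})$ such that $C\subseteq E$, $x\ind_C E$, the $b_i$ are independent over $E$, and $x\nind_E b_i$ for all $i$. The \emph{weight} $\wt(x/C)$ is the supremum of the finite lengths $\kappa$ of such families. For finite $C$, the \emph{finitary weight} $\fw(x/C)$ is defined in the same way, using only finite sets $E$.
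\end{definition}

A witnessing family gives a forking chain of the same length, namely $(Eb_{<i})_i$ with its first term replaced by $C$. So $\fw\leq\wt\leq\U$. We need the finitary weight because $\omega$-categoricity says nothing about infinite bases.

\begin{lemma}\label{lem:weight}
\begin{enumerate}
\item If $C\subseteq C'$ and $x\ind_C C'$, then $\wt(x/C')=\wt(x/C)$.
\item If $y\dom_C x$, then $\wt(x/C)\leq\wt(y/C)$.
\item $\wt(xy/C)\leq\wt(x/C)+\wt(y/Cx)$.
\end{enumerate}
Over finite sets, (1) and (2) also hold for $\fw$.
\end{lemma}
\begin{proof}
(1) A family over $C'$ is a family over $C$. Conversely, a family $(E,\bar b)$ over $C$ can be chosen with $E\bar b\ind_{Cx}C'$. Then $C'\ind_C xE\bar b$, and $(EC',\bar b)$ is a family over $C'$.

(2) Choose a family $(E,\bar b)$ for $x$ with $E\bar b\ind_{Cx}y$. Then $E\ind_C y$, so $y\dom_E x$, and $(E,\bar b)$ is a family for $y$.

(3) Let $(E,\bar b)$ be a finite family for $xy$, and let $I$ be a maximal set of indices with $b_I\ind_E x$. Then $(Eb_I,(b_j)_{j\notin I})$ is a family for $x$ over $C$, and $(Ex,(b_i)_{i\in I})$ is a family for $y$ over $Cx$.
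\end{proof}

The next lemma goes back to Hyttinen \cite{Hy} in the stable case; see \cite{OU} for rosy theories. We give a proof which covers both of our settings.

\begin{lemma}\label{lem:hyttinen}
If no tuple has an infinite witnessing family over any set, then $\wt(x/C)$ is finite for all $x$ and $C$.
\end{lemma}
\begin{proof}
Unless otherwise stated, families are for $x$ over $C$. By finite character and continuity, the union of an increasing chain of families is a family. Call a family $(E,\bar b)$ \emph{reduced} if $\wt(b_i/E)=1$ for all $i$. In that case $x\dom_E b_i$, since otherwise $x$ and some $e\ind_E x$ would give $b_i$ weight at least $2$. So $b_i$ still has weight $1$ over every $E'\supseteq E$ with $x\ind_E E'$.

\begin{claim}
If $(E_0,\bar b)$ is a finite reduced family and $\bar b$ does not dominate $x$ over $E_0$, then there is a reduced family $(E,\bar be)$ with $E\supseteq E_0$.
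\end{claim}
\begin{claimproof}
By hypothesis there is a family $(E_0,\bar be)$. Consider any finite family $(E,\bar de)$ with $E\supseteq E_0$ and $\bar d$ extending $\bar b$. By local character we may enlarge $E$ so that $e\ind_E E'$ whenever $E'\supseteq E$ and $(E',\bar de)$ is a family. If $\wt(e/E)=1$, then $(E,\bar be)$ is as required.

Otherwise take a family $(E',e_1e_2)$ for $e$ over $E$, with $E'e_1e_2\ind_{Ee}x\bar d$. Then $E'\ind_E x\bar de$ and $\bar d\ind_E eE'e_1e_2$. So $\bar de_1e_2$ is an independent sequence over $E'$, and $\bar de$ is one over each $E'e_i$. If $x\ind_{E'}e_i$, then $(E'e_i,\bar de)$ is a family although $e\nind_E E'e_i$, against the choice of $E$. Hence $(E',\bar de_1e_2)$ is a family, and we repeat the argument with $\bar de_1$ and $e_2$ in place of $\bar d$ and $e$. As there is no infinite family, this stops.
\end{claimproof}

Start with the empty family and apply the claim as long as possible. We reach a reduced family $(E,b_1\dots b_n)$ with $\bar b\dom_E x$. By Lemma \ref{lem:weight}, $\wt(x/C)=\wt(x/E)\leq\wt(\bar b/E)\leq n$.
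\end{proof}

\subsection{Strong theories}

\begin{definition}
An \emph{inp-pattern} of depth $\kappa$ in the finite tuple of variables $z$ consists of formulas $\phi_i(z,y_i)$ and tuples $b_{i,j}$, for $i<\kappa$ and $j<\omega$, such that:
\begin{itemize}
\item each row $\{\phi_i(z,b_{i,j}):j<\omega\}$ is $k_i$-inconsistent for some $k_i<\omega$;
\item each path $\{\phi_i(z,b_{i,\eta(i)}):i<\kappa\}$, for $\eta\colon\kappa\to\omega$, is consistent.
\end{itemize}
The theory is \emph{strong} if there is no inp-pattern of depth $\omega$. The \emph{burden} of a sort is the supremum of the depths of inp-patterns in a variable of that sort.
\end{definition}

Patterns in an imaginary variable pull back to patterns in a tuple of real variables. By \cite[Theorem 2.5]{Ch}, if $M$ has finite burden then so does every $M^n$, and in particular $T$ is strong.

The following is due to Adler \cite{Ad1} for simple theories. The corresponding statement for strongly dependent rosy theories is in \cite{OU}.

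\begin{lemma}\label{lem:pattern}
If $x$ has a witnessing family of length $\kappa\leq\omega$, then there is an inp-pattern of depth $\kappa$ in the sort of $x$.
\end{lemma}
\begin{proof}
Let $(E,(b_i)_{i<\kappa})$ be the family. We first find formulas $\phi_i(z,y_i)$ over $E$ such that $\phi_i(x,b_i)$ holds and $\phi_i$ is $k$-inconsistent, for some $k$, along any Morley sequence of $\tp(b_i/E)$. In the simple case this is Kim's lemma.

In the rosy case we must change $E$ and the $b_i$, keeping their independence. Some formula of $\tp(x/Eb_i)$ implies a finite disjunction of formulas, each strongly dividing over a superset of $E$. Let $F_i$ contain $b_i$, the parameters of those formulas and those supersets. Conjugating each $F_i$ in turn over $Eb_i$, we may assume that the $F_i$ are independent over $E$. Now $x$ satisfies one of the disjuncts, say $\phi_i(z,d_i)$, which strongly divides over some $E_i$ with $E\subseteq E_i\subseteq F_i$. The $d_i$ are independent and non-algebraic over $\bigcup E_i$. Replace $E$ by $\bigcup E_i$ and $b_i$ by $d_i$.

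Now choose inductively a Morley sequence $I_i=(b_{i,j})_{j<\omega}$ of $\tp(b_i/EI_{<i}b_{>i})$ with $b_{i,0}=b_i$. By induction $I_0,\dots,I_i,b_{i+1},\dots$ are independent over $E$, and $I_i$ is a Morley sequence over $E$. This takes care of the rows. Given $\eta$ and $n<\kappa$, replace $b_{i,\eta(i)}$ by $b_i$ successively for $i=n,\dots,0$. This does not change the type over $E$ of the tuple $(b_{i,\eta(i)})_{i\leq n}$. Hence the paths are consistent.
\end{proof}

\section{Domination classes}\label{sec:classes}

From now on, $M$ is $\omega$-categorical and \emph{no tuple has an infinite witnessing family over any set}. By Lemma \ref{lem:pattern} the second assumption holds if $T$ is strong, and by Lemma \ref{lem:hyttinen} it implies that all weights are finite.

For finite $C$, let $t(a/C)$ be the number of types over $C$ of pairs of realizations of $\tp(a/C)$.

\begin{lemma}\label{lem:chain}
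Let $C=C_0\subseteq\dots\subseteq C_k$ be finite subsets of $\dcl(Ca)$ whose definable closures are strictly increasing. Then $k<t(a/C)$.
\end{lemma}
\begin{proof}
Write $C_i=f_i(a)$, where $f_i$ is a $C$-definable function on the realizations of $\tp(a/C)$. The kernels of the $f_i$ form a strictly decreasing chain of equivalence relations. Each of them is a non-empty union of types over $C$.
\end{proof}

Let $C$ be finite. On each sort, $\deq_C$ is a $C$-invariant equivalence relation, so it is $C$-definable.

\begin{definition}
The \emph{domination class} $[a]_C$ is a canonical parameter for the $\deq_C$-class of $a$ in its sort. A tuple $x$ is \emph{rigid} over $C$ if $x'\equiv_C x$ and $x'\deq_C x$ together imply $x'=x$.
\end{definition}

Thus an automorphism $\sigma$ over $C$ fixes $[a]_C$ if and only if $\sigma(a)\deq_C a$.

\begin{lemma}\label{lem:class}
Let $C$ be finite and $c=[a]_C$.
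\begin{enumerate}
\item If $b\deq_C a$, with $b$ in any sort, then $c\in\dcl(Cb)$.
\item $c\deq_C a$. In particular, if $a\notin\acl(C)$ then $c\notin\acl(C)$.
\item $c$ is rigid over $C$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) If $\sigma$ fixes $Cb$, then $\sigma(a)\deq_C b\deq_C a$.

(2) By (1), $a\dom_C c$. Let $e\ind_C c$, and take $a'\equiv_{Cc}a$ with $a'\ind_{Cc}e$. Then $e\ind_C a'$ and $a'\deq_C a$, so $e\ind_C a$. If $c\in\acl(C)$, we may take $e=a$.

(3) If $\sigma$ fixes $C$ and $\sigma(c)\deq_C c$, then $\sigma(a)\deq_C a$ by (2). So $\sigma(c)=c$.
\end{proof}

\begin{prop}\label{prop:analysis}
Let $A$ be finite. For every $a$ there are $k<t(a/A)$ and $c_1,\dots,c_k\in\dcl(Aa)$ such that $a\in\acl(Ac_1\dots c_k)$ and each $c_i$ is rigid over $Ac_{<i}$.
\end{prop}
\begin{proof}
As long as $a\notin\acl(Ac_{<i})$, set $c_i=[a]_{Ac_{<i}}$. Apply Lemmas \ref{lem:class} and \ref{lem:chain}.
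\end{proof}

It remains to understand the rank of a rigid tuple.

\subsection{Frames}

Domination is defined by a universal condition. We now show that it can be certified by finitely many instances of forking.

\begin{definition}
Let $C$ be finite. A \emph{frame} for $x$ over $C$ is a $C$-independent sequence $\bar b$ of length $\fw(x/C)$, all of whose terms fork with $x$ over $C$.
\end{definition}

For finite $A$, every $x$ has a frame over some finite $C\supseteq A$ with $x\ind_A C$. A frame $\bar b$ over $C$ is still a frame over any finite $D\supseteq C$ with $D\ind_C x\bar b$.

\begin{lemma}\label{lem:frame}
Let $\bar b=(b_1,\dots,b_n)$ be a frame for $x$ over $C$, and let $Y$ be finite with $\bar b\ind_{Cx}Y$. If every $b_i$ forks with $Y$ over $C$, then $Y\dom_C x$.
\end{lemma}
\begin{proof}
Suppose that $e\ind_C Y$ and $e\nind_C x$. Consider the $C$-independent sequences $J$ of tuples, each forking with $Y$ over $C$, such that
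\[
J\ind_{CY}x\bar be\qquad\text{and}\qquad J\ind_C x.
\]
Their lengths are at most $\wt(Y/C)$. Take $J$ of maximal length. We have $\bar b\ind_{Cx}Y$ and $\bar b\ind_{CxY}J$, so $\bar b\ind_{Cx}J$. Therefore $J\ind_C x\bar b$.

Take $\bar b'\equiv_{CYJ}\bar b$ with $\bar b'\ind_{CYJ}x\bar be$. Then $J\bar b'$ is a $C$-independent sequence, each $b_i'$ forks with $Y$ over $C$, and $J\bar b'\ind_{CY}x\bar be$. By maximality $Jb_i'\nind_C x$, which means that $b_i'\nind_{CJ}x$.

From $e\ind_C Y$ and $e\ind_{CY}J\bar b'$ we get $e\ind_C J\bar b'$. So $b_1',\dots,b_n',e$ are independent over $CJ$, and $e\nind_{CJ}x$. As $CJ$ is finite and $x\ind_C J$, this gives $\fw(x/C)\geq n+1$, a contradiction.
\end{proof}

\begin{corollary}\label{cor:frame}
Let $C$ be finite.
\begin{enumerate}
\item If $x$ has a frame over $C$ and $Y\dom_C x$, then some finite subset of $Y$ dominates $x$ over $C$.
\item If $y\in\dcl(Cx)$ and $\fw(y/C)=\fw(x/C)$, then $y\deq_C x$.
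\end{enumerate}
\end{corollary}
\begin{proof}
(1) Choose a frame $\bar b$ with $\bar b\ind_{Cx}Y$. Each $b_i$ forks with $Y$, hence with a finite subset of $Y$. Apply the lemma to the union of these subsets.

(2) Choose a frame $\bar b$ for $y$ over a finite $C'\supseteq C$ with $y\ind_C C'$, in such a way that $C'\bar b\ind_{Cy}x$. Then $C'\ind_C x$, and $\bar b$ is a frame for $x$ over $C'$. The lemma gives $y\dom_{C'}x$, and we conclude by Lemma \ref{lem:base}(2).
\end{proof}

\subsection{Auxiliary parameters}

Let $x$ be rigid over $A$, and let $D\supseteq A$ be finite with $x\ind_A D$. The class $[x]_D$ may carry less information than $x$, and our task is to measure the loss. As in \cite[Section 2.3]{OS}, we do so by taking \emph{independent copies} of $D$. By this we mean conjugates $D_1,\dots,D_m$ of $D$ over $Ax$ which are independent over $Ax$. Note that $x,D_1,\dots,D_m$ are then independent over $A$. We write $\bar D$ for the union of the $D_j$.

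\begin{lemma}\label{lem:copies}
With $x,A,D$ as above, there is $m$ such that for any independent copies $D_1,\dots,D_m$ of $D$ we have
\[
x\in\dcl\left(\bar D,[x]_{D_1},\dots,[x]_{D_m}\right).
\]
\end{lemma}
\begin{proof}
Fix a frame $\bar b$ for $x$ over a finite $C\supseteq A$ with $x\ind_A C$. Let $m\geq 1$ be larger than every $\wt(b_i/C)$. Let $x'$ be the image of $x$ under an automorphism fixing $\bar D$ and all the $[x]_{D_j}$. Then $x'\deq_{D_j}x$ for all $j$. We will show that $x'\dom_A x$. By symmetry also $x\dom_A x'$, and then $x'=x$ by rigidity.

Conjugating over $Ax$, assume that $C\bar b\ind_{Ax}x'\bar D$, so that $C\ind_A xx'\bar D$. For each $j$ we have $D_j\ind_C x\bar b$, hence $b_i\nind_{CD_j}x$. By Lemma \ref{lem:base}(1), $x'\dom_{CD_j}x$. Thus $b_i\nind_C x'D_j$ for all $i$ and $j$.

Suppose that $b_i\ind_C x'$ for some $i$. Then $b_i$ forks with every $D_j$ over $Cx'$, and the $D_j$ are independent over $Cx'$. This contradicts the choice of $m$. So every $b_i$ forks with $x'$ over $C$. By Lemma \ref{lem:frame}, $x'\dom_C x$, and by Lemma \ref{lem:base}(2), $x'\dom_A x$.
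\end{proof}

The next proposition will be used twice, once with \emph{negligible} meaning ``ranked'' and once with it meaning ``algebraic''. In both cases, extensions of negligible types are negligible, and a type with a negligible non-forking extension is negligible.

\begin{prop}\label{prop:dominated}
Let $A$ be finite, and assume that
\begin{equation}\tag{$*$}
\tp(x/D[x]_D)\text{ is negligible for every finite }D\supseteq A\text{ with }x\ind_A D.
\end{equation}
Let $C\supseteq A$ be a finite set with $x\ind_A C$, over which $x$ has a frame. If $B$ is finite and $B\dom_C x$, then $\tp(x/CB)$ is negligible.
\end{prop}
\begin{proof}
Suppose not. Consider the $C$-independent sequences $J$ of tuples, each forking with $B$ over $C$, for which there is $x_0\equiv_{CB}x$ such that $J\ind_C x_0$ and $\tp(x_0/CBJ)$ is not negligible. The empty sequence qualifies, and the lengths are at most $\wt(B/C)$. Take $J$ of maximal length. After applying an automorphism over $CB$, we may assume that $x_0=x$. Set $D=CJ$, so that $x\ind_A D$. Take $x'\equiv_{BD}x$ with $x'\ind_{BD}x$.

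\begin{claim}
$x'\deq_D x$.
\end{claim}
\begin{claimproof}
By symmetry it is enough to show that $x'\dom_D x$. Choose a frame $\bar b$ for $x$ over $C$ with $\bar b\ind_{Cx}BDx'$. Then $D\ind_C x\bar b$, so $\bar b$ is a frame over $D$. Also $\bar b\ind_{Dx}x'$. By Lemma \ref{lem:frame}, we only need to see that each $b_i$ forks with $x'$ over $D$.

Suppose that $b_i\ind_D x'$. The sequence $Jb_i$ is $C$-independent, and $b_i$ forks with $B$ over $C$ because $B\dom_C x$. We have $Jb_i\ind_C x'$. Finally $x'\ind_{BD}x\bar b$, so $\tp(x'/BDb_i)$ is a non-forking extension of $\tp(x'/BD)$ and is not negligible. Taking $x_0=x'$, this contradicts the maximality of $J$.
\end{claimproof}

By the claim and Lemma \ref{lem:class}(1), $[x]_D$ lies in $\dcl(Dx)\cap\dcl(Dx')$, and hence in $\acl(BD)$. Now $(*)$ implies that $\tp(x/BD)$ is negligible, a contradiction.
\end{proof}

To apply this to a set $B$ which does not dominate $x$, we add the missing part.

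\begin{definition}
Let $A\subseteq B$ and $A\subseteq C$, with $C$ finite and $C\ind_A xB$. Consider the $C$-independent sequences $\bar e$ whose terms fork with $x$ over $C$ and which satisfy $\bar e\ind_C B$. A \emph{complement} of $B$ (for $x$, over $C$) is such a sequence of maximal length.
\end{definition}

Complements exist, and have length at most $\fw(x/A)$.

\begin{lemma}\label{lem:complement}
Let $\bar e$ be a complement of $B$. Then $B\bar e\dom_C x$. Moreover, if $A\subseteq B'\subseteq B''\subseteq B$ and $x\nind_{B'}B''$, then $x\nind_{C\bar eB'}B''$.
\end{lemma}
\begin{proof}
A tuple independent from $B\bar e$ over $C$ and forking with $x$ could be appended to $\bar e$. For the second statement, $C\bar e\ind_A B$ gives $C\bar e\ind_{B'}B''$, and we use transitivity.
\end{proof}

\section{Existence of the rank}\label{sec:existence}

We argue by contradiction. The absence of infinite witnessing families first provides a counterexample which is minimal in the following sense.

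\begin{definition}
Let $A$ be finite. We say that $x$ is \emph{indecomposable} over $A$ if $\tp(x/A)$ is not ranked and, for every finite $C\supseteq A$, every $y\in\dcl(Cx)$ whose type over $C$ is not ranked dominates $x$ over $C$.
\end{definition}

\begin{lemma}\label{lem:indecomposable}
If some type is not ranked, then there are $x$ and a finite $A$ such that $x$ is rigid and indecomposable over $A$.
\end{lemma}
\begin{proof}
Let $a$ be such that $\tp(a/\emptyset)$ is not ranked. Assume first that no tuple is indecomposable over any finite set. Put $x_0=a$ and $C_0=\emptyset$. Suppose we are given $x_k\in\dcl(C_ka)$, with $C_k$ finite and $\tp(x_k/C_k)$ not ranked. Then there are a finite $C_{k+1}\supseteq C_k$, a tuple $x_{k+1}\in\dcl(C_{k+1}x_k)$ whose type over $C_{k+1}$ is not ranked, and a tuple $e_k$ such that
\[
e_k\ind_{C_{k+1}}x_{k+1}\qquad\text{and}\qquad e_k\nind_{C_{k+1}}x_k.
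\]
Write $Z_k=C_{k+1}x_{k+1}e_k$. Conjugating over $C_kx_k$, we may assume that $Z_k\ind_{C_kx_k}aZ_{<k}$.

By induction on $j\geq k$ we get $e_k\ind_{C_{k+1}}x_{k+1}Z_{k+1}\dots Z_j$. So, letting $C_\omega=\bigcup C_k$, we have $e_k\ind_{C_{k+1}}C_\omega e_{>k}$. It follows that the $e_k$ are independent over $C_\omega$. It also follows that $e_k$ forks with $x_k$, and hence with $a$, over $C_\omega$. This is an infinite witnessing family for $a$ over $C_\omega$, contrary to our standing assumption.

So some $x$ is indecomposable over some finite $A$. Let $c_1,\dots,c_k$ be given by Proposition \ref{prop:analysis} for $x$ over $A$. By Fact \ref{fact:lascar}, some $\tp(c_i/Ac_{<i})$ is not ranked. The tuple $c_i$ is rigid over $Ac_{<i}$. It is also indecomposable over that set. Indeed, if $C\supseteq Ac_{<i}$ is finite and $y\in\dcl(Cc_i)$ is not ranked over $C$, then $y\dom_C x\dom_C c_i$.
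\end{proof}

Up to ranked types, the quotients of an indecomposable tuple are linearly ordered.

\begin{lemma}\label{lem:comparable}
Let $x$ be indecomposable over $A$, let $C\supseteq A$ be finite, and let $y_1,y_2\in\dcl(Cx)$. Then $\tp(y_1/Cy_2)$ or $\tp(y_2/Cy_1)$ is ranked.
\end{lemma}
\begin{proof}
Suppose that neither is. By Lemma \ref{lem:chain}, among the finite sets $C'$ with
\[
C\subseteq C'\subseteq\dcl(Cy_1)\cap\dcl(Cy_2)
\]
there is one with $\dcl(C')$ maximal. As $\dcl(C'y_i)=\dcl(Cy_i)$ for $i=1,2$, neither $\tp(y_1/C')$ nor $\tp(y_2/C')$ is ranked. Hence $y_1\deq_{C'}x\deq_{C'}y_2$. By Lemma \ref{lem:class}, the class $[y_1]_{C'}$ belongs to $\dcl(C'y_1)\cap\dcl(C'y_2)$ and not to $\acl(C')$. This contradicts maximality.
\end{proof}

\begin{prop}\label{prop:star-ranked}
Let $x$ be rigid and indecomposable over $A$. Then $\tp(x/D[x]_D)$ is ranked for every finite $D\supseteq A$ with $x\ind_A D$.
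\end{prop}
\begin{proof}
Take independent copies $D_1,\dots,D_m$ as in Lemma \ref{lem:copies}, and set $c_j=[x]_{D_j}$. Write $i\preceq j$ if $\tp(c_i/\bar Dc_j)$ is ranked. This relation is transitive by Fact \ref{fact:lascar} and total by Lemma \ref{lem:comparable}. Let $j$ be a greatest element for it. Then $\tp(c_1\dots c_m/\bar Dc_j)$ is ranked, and by Lemma \ref{lem:copies} so is $\tp(x/\bar Dc_j)$.

Since $x\ind_{D_j}\bar D$ and $c_j\in\dcl(D_jx)$, we have $x\ind_{D_jc_j}\bar D$. Therefore $\tp(x/D_jc_j)$ is ranked. This type is a conjugate of $\tp(x/D[x]_D)$.
\end{proof}

In the following statement we do not make the standing assumption on witnessing families.

\begin{theorem}\label{th:main}
Let $M$ be $\omega$-categorical, and either rosy (with \th-independence) or simple (with forking independence). The following are equivalent.
\begin{enumerate}[(i)]
\item No tuple has an infinite witnessing family over any set.
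\item Every type has finite weight.
\item Every type is ranked.
\end{enumerate}
\end{theorem}
\begin{proof}
The equivalence of (i) and (ii) is Lemma \ref{lem:hyttinen}. An infinite witnessing family gives an infinite forking chain, so (iii) implies (i).

Assume (i), and suppose that (iii) fails. By Lemma \ref{lem:indecomposable} there is $x$ which is rigid and indecomposable over a finite set $A$. Let $A=B_0\subseteq B_1\subseteq\cdots$ be an infinite forking chain for $\tp(x/A)$ consisting of finite sets, and let $B$ be its union. Choose a finite $C\supseteq A$ with $x\ind_A C$ over which $x$ has a frame. Conjugating over $Ax$, we may assume that $C\ind_A xB$.

Let $\bar e$ be a complement of $B$. By Lemma \ref{lem:complement} and Corollary \ref{cor:frame}(1), we have $B_i\bar e\dom_C x$ for some $i$. By Propositions \ref{prop:star-ranked} and \ref{prop:dominated}, the type $\tp(x/C\bar eB_i)$ is ranked. But by Lemma \ref{lem:complement}, $(C\bar eB_j)_{j\geq i}$ is an infinite forking chain for this type, a contradiction.
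\end{proof}

\begin{corollary}\label{cor:strong}
A strong $\omega$-categorical rosy theory is superrosy. A strong $\omega$-categorical simple theory is supersimple.
\end{corollary}
\begin{proof}
By Lemma \ref{lem:pattern}, condition (i) of the theorem holds.
\end{proof}

\section{Finiteness of the rank}\label{sec:finite}

We return to the assumptions of Section \ref{sec:classes}. Say that $x$ is \emph{$N$-bounded} over a finite set $A$ if $\wt(x/C)\leq N$ for all finite $C\supseteq A$. Here $N\geq1$. By Lemma \ref{lem:pattern}, this holds if the sort of $x$ has burden at most $N$.

The first lemma replaces Lemma \ref{lem:comparable}. It is analogous to the bound on irreducible sums of subgroups in \cite[Section 2]{DW}.

\begin{lemma}\label{lem:breadth}
Let $x$ be $N$-bounded over the finite set $C$. Suppose that $h_1,\dots,h_m\in\dcl(Cx)$ satisfy $h_i\notin\acl(Ch_{\neq i})$ for all $i$. Then $m<2^N$.
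\end{lemma}
\begin{proof}
Suppose that $m\geq 2^N$. By Lemma \ref{lem:chain}, we may enlarge $C$ inside $\dcl(Cx)$ so that $\dcl(C)$ is maximal subject to the condition on the $h_i$. For a non-empty set $S$ of indices let $f(S)=\fw(h_S/C)$. The function $f$ is monotone, with values in $\{1,\dots,N\}$.

There are disjoint non-empty sets $S,S'$ with $f(S)=f(S')=f(S\cup S')$. Otherwise, starting from a set of size $2^N$, we could pass $N$ times to a half on which $f$ is smaller, which is impossible.

By Corollary \ref{cor:frame}(2), $h_S\deq_C h_{S\cup S'}\deq_C h_{S'}$. So $c=[h_S]_C$ lies in $\dcl(Ch_S)\cap\dcl(Ch_{S'})$ and not in $\acl(C)$. As $S$ and $S'$ are disjoint, $c\in\dcl(Ch_{\neq i})$ for every $i$. Hence the condition on the $h_i$ still holds over $Cc$, contradicting maximality.
\end{proof}

\begin{prop}\label{prop:star-algebraic}
Let $x$ be rigid and $N$-bounded over $A$. Then $x\in\acl(D[x]_D)$ for every finite $D\supseteq A$ with $x\ind_A D$.
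\end{prop}
\begin{proof}
Suppose not, and take $m=2^N$ independent copies $D_1,\dots,D_m$ of $D$. Set $c_i=[x]_{D_i}$ and $h_i=[x]_{D_{\neq i}}$. The following two claims give $h_i\notin\acl(\bar Dh_{\neq i})$ for all $i$, which contradicts Lemma \ref{lem:breadth}.

\begin{claim}
If $j\neq i$, then $h_j\in\dcl(\bar Dc_i)$.
\end{claim}
\begin{claimproof}
Let $x'\equiv_{\bar Dc_i}x$. Then $x'\deq_{D_i}x$, and each of $x$ and $x'$ is independent from $D_{\neq j}$ over $D_i$. By Lemma \ref{lem:base}(1), $x'\deq_{D_{\neq j}}x$.
\end{claimproof}

\begin{claim}
$h_i\notin\acl(\bar Dc_i)$.
\end{claim}
\begin{claimproof}
Suppose otherwise. Let $x'$ have the same type as $x$ over $\acl(\bar Dc_i)$, with $x'\ind_{\bar Dc_i}x$. Then $x'\deq_{D_{\neq i}}x$.

We have $x\ind_{D_ic_i}D_{\neq i}$, and the same holds for $x'$. Hence $x'\ind_{D_ic_i}xD_{\neq i}$, and in particular $x'\ind_{xD_i}D_{\neq i}$. Together with $xD_i\ind_A D_{\neq i}$, this gives $xx'\ind_A D_{\neq i}$. By Lemma \ref{lem:base}(2), $x'\deq_A x$, so $x'=x$ by rigidity. Thus $x\ind_{D_ic_i}x$ and $x\in\acl(D_ic_i)$, contrary to our assumption on $D$.
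\end{claimproof}
\end{proof}

\begin{prop}\label{prop:rank-weight}
If $x$ is rigid and $N$-bounded over $A$, then $\U(x/A)=\wt(x/A)$.
\end{prop}
\begin{proof}
Let $n=\fw(x/A)$. It is enough to show that $\U(x/A)\leq n$. Suppose that $A=B_0\subseteq\dots\subseteq B_{n+1}$ is a forking chain of finite sets. Choose a finite $C\supseteq A$ with $C\ind_A xB_{n+1}$ over which $x$ has a frame.

The length of a complement of $B_i$ is a non-increasing function of $i$ with values in $\{0,\dots,n\}$. So for some $i\leq n$, a complement $\bar e$ of $B_{i+1}$ is also a complement of $B_i$. Then $B_i\bar e\dom_C x$, and Propositions \ref{prop:star-algebraic} and \ref{prop:dominated} give $x\in\acl(C\bar eB_i)$. But $x\nind_{C\bar eB_i}B_{i+1}$ by Lemma \ref{lem:complement}, a contradiction.
\end{proof}

\begin{theorem}\label{th:coord}
Let $M$ be $\omega$-categorical, rosy or simple, of finite burden $N$ and with $t$ complete $2$-types. For every $a\in M$ there are $k<t$ and $c_1,\dots,c_k\in\dcl(a)$ such that $a\in\acl(c_1\dots c_k)$ and
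\[
\U(c_i/c_{<i})=\wt(c_i/c_{<i})\leq N\qquad\text{for all }i.
\]
In particular $\U(a/\emptyset)\leq N(t-1)$. If $M$ is primitive, then $\U(a/\emptyset)\leq N$.
\end{theorem}
\begin{proof}
The theory is strong, so the standing assumptions hold. The element $a$ is $N$-bounded over $\emptyset$. Take $c_1,\dots,c_k$ from Proposition \ref{prop:analysis}. By Lemma \ref{lem:weight}(2) they are $N$-bounded, so Proposition \ref{prop:rank-weight} applies to each of them. The bound on $\U(a/\emptyset)$ follows from Fact \ref{fact:lascar}.

If $M$ is primitive, the definable equivalence relation $\deq_\emptyset$ on $M$ is equality, because it separates two independent elements. So $a$ is itself rigid, and Proposition \ref{prop:rank-weight} applies to it directly.
\end{proof}

In the stable case, the classical theory gives a finite rank without any bound on the burden.

\begin{corollary}
An $\omega$-categorical stable theory which is strong, or in which every type has finite weight, is $\omega$-stable of finite Morley rank. Up to isomorphism and inter-definability, there are only countably many countable structures with such a theory.
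\end{corollary}
\begin{proof}
The theory is superstable by Theorem \ref{th:main} or Corollary \ref{cor:strong}. An $\omega$-categorical superstable theory is $\omega$-stable by \cite{La}, and has finite Morley rank by \cite{CHL}. By \cite{Hr}, every $\omega$-categorical $\omega$-stable theory is quasi-finitely axiomatizable in a finite language, so there are only countably many of them.
\end{proof}

\end{document}
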